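\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}

\title[]{On the stability of wave maps outside a ball without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Equivariant wave maps from the exterior of the unit ball of $\R^3$ into a sphere, with constant boundary values, are known to be global and to relax to the harmonic map of their degree. We prove that such a solution, of any size, is stable under perturbations without symmetry if and only if its degree is zero. In particular, all the solitons of this model are nonlinearly unstable. The proof combines uniform bounds along characteristics, local energy estimates, and a classification of the stable harmonic maps into $\Sp^k$, $k\ge3$, whose boundary values lie at two antipodal points.
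\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Omega=\{x\in\R^3:|x|>1\}$, let $e$ be the north pole of $\Sp^k\subset\R^{k+1}$, and consider the mixed problem for wave maps $u:\R^+\times\Omega\to\Sp^k$:
\begin{equation}\label{eq:WM}
  \square u=N(u):=(|\nabla u|^2-|u_t|^2)u,
  \qquad u[0]=(u_0,u_1),
  \qquad u(t,\cdot)|_{\partial\Omega}=e.
\end{equation}
Here $\square=\partial_t^2-\Delta$ and $u[t]=(u(t),u_t(t))$. We also write $\partial=(\partial_t,\nabla)$, $x=r\omega$ with $\omega\in\Sp^2$, and $\Omega_R=\Omega\cap\{r<R\}$. The equation is energy supercritical. For $k\ge3$ smooth solutions can blow up, as one sees by placing Shatah's self--similar solution \cite{Sh} far from the obstacle.

For symmetric solutions the obstacle removes the only point where a singularity could form. Fix $\ell\ge1$, set $\mu=\ell(\ell+1)$ and $k=2\ell+1$, and let $Y:\Sp^2\to\Sp^{k-1}$ be given by a suitably normalized orthonormal basis of spherical harmonics of degree $\ell$. The basic case is $\ell=1$, $Y(\omega)=\omega$, with target $\Sp^3$. The \emph{equivariant} map
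\begin{equation}\label{eq:ansatz}
  U(t,x)=\bigl(\sin\psi(t,r)\,Y(\omega),\ \cos\psi(t,r)\bigr)
\end{equation}
solves \eqref{eq:WM} provided
\begin{equation}\label{eq:psi}
  \psi_{tt}-\psi_{rr}-\frac2r\psi_r+\frac{\mu}{2r^2}\sin2\psi=0,
  \qquad \psi(t,1)=0.
\end{equation}
If the conserved energy $\frac12\int_1^\infty(r^2\psi_t^2+r^2\psi_r^2+\mu\sin^2\psi)\,dr$ is finite, then $\psi(t,\infty)=n\pi$ for a fixed integer $n$, called the \emph{degree}. Changing the sign of $\psi$, we can take $n\ge0$.

This model was introduced in \cite{BSSS} as a substitute for the Skyrme model. Bizo\'n, Chmaj and Maliborski \cite{BCM} conjectured that every solution of \eqref{eq:psi} relaxes to a static one. For $\ell=1$, Lawrie and Schlag \cite{LS} proved this in degree zero, and showed that the static solutions are asymptotically stable within the equivariant class. The full conjecture was settled by Kenig, Lawrie and Schlag for $\ell=1$, and by Kenig, Lawrie, Liu and Schlag for all $\ell$:

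\begin{theorem}[\cite{KLS}, \cite{KLLS}]\label{the:KLLS}
For each $n\ge0$, \eqref{eq:psi} has a unique static solution $q_n$ of finite energy and degree $n$, and $q_0=0$. Smooth finite energy data of degree $n$ give a global smooth solution $\psi$. Moreover, there is a finite energy solution $\varphi$ of $\varphi_{tt}-\varphi_{rr}-\frac2r\varphi_r+\frac{\mu}{r^2}\varphi=0$, $\varphi(t,1)=0$, such that
\[
  \int_1^\infty|\partial_{t,r}(\psi-q_n-\varphi)|^2\,r^2dr\to0
  \qquad\text{as } t\to+\infty.
\]
\end{theorem}

We denote by $Q_n$ the harmonic map \eqref{eq:ansatz} with profile $q_n$. It minimizes the energy among equivariant maps of degree $n$, and Theorem \ref{the:KLLS} is known as the \emph{stable soliton resolution} for exterior wave maps. All these results concern the scalar equation \eqref{eq:psi}. To our knowledge it has remained open whether the stability persists for the wave map equation \eqref{eq:WM} itself, when the symmetry is slightly broken. For self--similar blow up in the whole space, stability without symmetry was studied recently in \cite{DM}.

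We begin with the static question. The second variation of the Dirichlet energy at a harmonic map $Q$ into $\Sp^k$ is
\begin{equation}\label{eq:B}
  B(\xi)=\int\bigl(|\nabla\xi|^2-|\nabla Q|^2|\xi|^2\bigr)dx.
\end{equation}
We call $Q$ \emph{variationally stable} if $B(\xi)\ge0$ for every $\xi\in C_c^\infty$ which is \emph{tangent}, that is, $\xi\cdot Q=0$. Write $Q'\in\R^k$ for the component of $Q$ orthogonal to $e$, and $\dot H^1_0$ for the completion of $C_c^\infty$ in the norm $\|\nabla f\|_{L^2}$. The condition $Q'\in\dot H^1_0$ means that $Q=\pm e$ on the boundary and at infinity. A \emph{meridian} is a closed half great circle joining $e$ to $-e$.

\begin{theorem}\label{the:harm}
Let $d,k\ge3$ and let $\mathcal O\subset\R^d$ be open and connected. Let $Q:\mathcal O\to\Sp^k$ be a smooth harmonic map with $\nabla Q\in L^d$ and $Q'\in\dot H^1_0(\mathcal O)$. Then $Q$ is variationally stable if and only if its image is contained in a meridian.
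\end{theorem}

To state the dynamical results we need some notation. Data $(u_0,u_1)$ are \emph{admissible} if
\begin{itemize}
\item they are smooth on $\overline\Omega$, with $|u_0|=1$, $u_0\cdot u_1=0$ and $\nabla u_0,u_1\in H^m(\Omega)$ for all $m$;
\item on $\partial\Omega$ we have $u_0=e$, and all the time derivatives $\partial_t^ju(0)$, $j\ge1$, computed from the equation, vanish there.
\end{itemize}
An \emph{equivariant solution} is a solution \eqref{eq:ansatz} with admissible data, such that $\psi_r(0,\cdot)$, $\psi_t(0,\cdot)$ and all their derivatives belong to $L^2(r^2dr)$. The static map $Q_n$ is an example, as follows from the ODE for $q_n$. If $Z$ denotes the rotation fields $x_i\partial_j-x_j\partial_i$, we set
\[
  \|f\|_X=\sum_{|\beta|\le2}\|Z^\beta f\|_{L^2(\Omega)},
  \qquad
  \|(f,g)\|_{\mathcal X}=\|\nabla f\|_X+\|\nabla^2f\|_X+\|g\|_X+\|\nabla g\|_X.
\]
Our main theorem decides the stability question for every $\ell$, every degree, and data of any size.

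\begin{theorem}\label{the:main}
Let $U$ be an equivariant solution of degree $n$.

\emph{(i)} Assume $n=0$. There exist $\epsilon,C>0$, depending on $U$, with the following property. If $u[0]$ is admissible, coincides with $U[0]$ outside some bounded set, and $\|u[0]-U[0]\|_{\mathcal X}\le\epsilon$, then \eqref{eq:WM} has a global smooth solution $u$, and
\begin{equation}\label{eq:stab}
  \sup_{t\ge0}\Bigl(\|u-U\|_{L^\infty}+\|\partial(u-U)\|_{L^2\cap L^\infty}\Bigr)
  \le C\|u[0]-U[0]\|_{\mathcal X}.
\end{equation}
Moreover $\|\partial(u-u_+)(t)\|_{L^2}\to0$ as $t\to+\infty$, for a finite energy solution $u_+$ of $\square u_+=0$ with Dirichlet conditions.

\emph{(ii)} Assume $n\ge1$. There exist $\delta,R>0$, times $t_j\to+\infty$, and smooth solutions $u^j$ of \eqref{eq:WM} on $[0,t_j]\times\Omega$ with admissible data, such that $u^j[0]-U[0]$ is supported in a fixed bounded set and tends to $0$ in $C^\infty$, while
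\begin{equation}\label{eq:instab}
  \|\partial_tu^j(t_j)\|_{L^2(\Omega_R)}\ge\delta
  \quad\text{for all } j,
  \qquad
  \lim_{t\to+\infty}\|\partial_tU(t)\|_{L^2(\Omega_R)}=0.
\end{equation}
\end{theorem}

The norm in \eqref{eq:instab} is invariant under rotations of the domain and of the target. Hence for $n\ge1$ the solution $U$ is unstable even modulo the symmetries of the equation, and even in the local energy norm. Part (ii) is a special case of a result in which no symmetry is assumed:

\begin{theorem}\label{the:gen}
Let $Q:\overline\Omega\to\Sp^k$ be a smooth harmonic map, equal to $e$ on $\partial\Omega$, with bounded derivatives of all orders and $\nabla Q\to0$ at infinity. Assume that $Q$ is not variationally stable. If $U$ is a global solution of \eqref{eq:WM} with admissible data and
\begin{equation}\label{eq:eta}
  \eta(T):=\sup_{t\ge T}\sum_{|\alpha|\le3}\|\partial^\alpha(U-Q)(t)\|_{L^\infty}\to0
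  \qquad\text{as } T\to+\infty,
\end{equation}
then the conclusion of Theorem \ref{the:main}(ii) holds for $U$.
\end{theorem}

\begin{remark}
For $n\ge1$, convergence to the soliton itself fails arbitrarily close to $Q_n$. By Theorem \ref{the:harm} there is a tangent $\xi\in C_c^\infty(\Omega)$ with $B(\xi)<0$. For small $s\ne0$ the admissible data $u_0=(Q_n+s\xi)/|Q_n+s\xi|$, $u_1=0$ have less energy than $Q_n$. By lower semicontinuity, the solution cannot converge in $L^2_{loc}$ to a rotated copy of $Q_n$ along any sequence of times. We do not determine the fate of these solutions. In particular, we do not prove that they blow up.
\end{remark}

Theorem \ref{the:harm} is related to Leung's theorem \cite{Le} that a stable harmonic map from a closed manifold into $\Sp^k$, $k\ge3$, is constant. Leung averages the second variation over the conformal gradient fields of $\Sp^k$; see also \cite{SU}. Those fields do not respect our boundary conditions. We average instead over the conformal gradient fields of the parallels, which vanish at both poles. For $k=3$ the average is exactly zero, and the instability comes from the analysis of this equality case. We pass from linear to nonlinear instability by the classical method of invariant cones \cite{DK}. This requires the convergence \eqref{eq:eta}, which is much stronger than the one in Theorem \ref{the:KLLS}; we obtain it by integrating along characteristics.

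In degree zero we show that the symmetric solution decays fast enough to act as an integrable coefficient in the equation for the difference. This scheme was used by D'Ancona \cite{DA} for the defocusing power nonlinearity outside a ball. Since our nonlinearity contains derivatives, we implement it with weighted $L^2$ estimates and rotation fields, as in the small data theory of Keel, Smith and Sogge \cite{KSS1}.

Section \ref{sec:lin} contains the linear estimates and the proof of Theorem \ref{the:harm}. Section \ref{sec:equi} establishes uniform bounds and decay for equivariant solutions. Theorem \ref{the:main}(i) is proved in Section \ref{sec:zero}, and Theorems \ref{the:gen} and \ref{the:main}(ii) in Section \ref{sec:inst}.

\section{Linear theory}\label{sec:lin}

\subsection{Local energy estimates}
The first estimate is a known form of the Morawetz inequality; see \cite{KSS1}, \cite{MS}. Outside a ball it has a short proof, which we include.

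\begin{lemma}\label{lem:LE}
Let $v$ be a finite energy solution of $\square v=F$ on $I\times\Omega$, with $v(t)\in\dot H^1_0(\Omega)$, where $I=[t_0,t_1)$. Then, with a constant independent of $I$,
\[
  \|\partial v\|_{L^\infty_IL^2}+\|r^{-\frac34}\partial v\|_{L^2_IL^2}+\|r^{-\frac74}v\|_{L^2_IL^2}
  \lesssim\|\partial v(t_0)\|_{L^2}+\|F\|_{L^1_IL^2}.
\]
If $F=0$ and $t_1=\infty$, then $\|r^{-\frac74}v(t)\|_{L^2}\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
By density we can assume that $v$ is smooth, with bounded support at each time. The first term is controlled by the energy inequality. The function $y=rv$ solves $y_{tt}-y_{rr}-r^{-2}\Delta_\omega y=rF$ and vanishes at $r=1$. We multiply by $by_r$, where $b=2-r^{-1/2}$, and integrate in $dr\,d\omega\,dt$. The boundary term at $r=1$ is nonnegative, and dropping it gives
\[
  \frac12\iint\Bigl(b'(y_t^2+y_r^2)-(br^{-2})'|\nabla_\omega y|^2\Bigr)
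  \le\iint by_r\,rF-\Bigl[\int by_ty_r\Bigr]_{t_0}^{t_1}.
\]
The right hand side is controlled by the energy inequality and Hardy's inequality. On the left we have $b'=\frac12r^{-3/2}$ and $-(br^{-2})'\ge\frac32r^{-3}$. Since $y(t,1)=0$, we also have $\int r^{-7/2}y^2dr\lesssim\int r^{-3/2}y_r^2dr$, and the estimate follows. For the last claim, note that $\|r^{-7/4}v(t)\|_{L^2}^2$ is integrable in $t$ and has a bounded derivative.
\end{proof}

We write $|f|_*=\|f(t,r\,\cdot)\|_{H^2(\Sp^2)}$, which is a function of $(t,r)$. This norm controls the supremum on the sphere, and satisfies $|fg|_*\lesssim|f|_*|g|_*$ and $\|f\|_X^2\simeq\int_1^\infty|f|_*^2r^2dr$. Define
\[
  D[v]=\|\partial v\|_X+\|\partial^2v\|_X,
  \qquad
  M[v]=\|r^{-\frac34}\partial v\|_X+\|r^{-\frac34}\partial^2v\|_X+\|r^{-\frac74}v\|_X.
\]
The fundamental theorem of calculus in $r$, applied to $H^2(\Sp^2)$ valued functions, gives
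\begin{equation}\label{eq:sob}
  |v|_*\lesssim r^{-\frac12}D[v],
  \qquad
  |\partial v|_*\lesssim r^{-1}D[v],
  \qquad
  |\partial v|_*\lesssim r^{-\frac14}M[v],
\end{equation}
where in the first inequality $v$ is assumed to vanish at infinity.

\begin{lemma}\label{lem:LE2}
If in Lemma \ref{lem:LE} the function $v$ is smooth and $D[v]$ is locally bounded in $t$, then
\[
  \|D[v]\|_{L^\infty(I)}+\|M[v]\|_{L^2(I)}
  \lesssim D[v](t_0)+\|F\|_{L^1_IX}+\|F_t\|_{L^1_IX}.
\]
\end{lemma}

\begin{proof}
Call the right hand side $K$. The fields $Z$ and $\partial_t$ commute with $\square$ and preserve the Dirichlet condition, and $[Z,\partial_i]$ is a constant combination of the $\partial_j$. Applying Lemma \ref{lem:LE} to $Z^\beta v$ and $Z^\beta v_t$, we bound by $K$ all the terms except those containing $\nabla^2v$.

Next, $\|F\|_{L^\infty_IX}\le\|F(t_0)\|_X+\|F_t\|_{L^1_IX}\lesssim K$, and hence $\|F\|_{L^2_IX}\lesssim K$. Thus $\Delta v=v_{tt}-F$ satisfies the required bounds. We conclude by applying the elliptic estimate $\|\nabla^2f\|_{L^2}\lesssim\|\Delta f\|_{L^2}+\|\nabla f\|_{L^2}$, valid for $f\in\dot H^1_0(\Omega)$, to $Z^\beta v$ and to $r^{-3/4}Z^\beta v$.
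\end{proof}

\subsection{Proof of Theorem \ref{the:harm}}
Let $P\xi=\xi-(\xi\cdot Q)Q$. Since $\nabla Q\in L^d$, Sobolev's inequality shows that $B$ and $P$ are bounded on $\dot H^1_0$. Hence tangent test fields are dense among tangent fields in $\dot H^1_0$. Every component $f$ of $Q$ solves
\begin{equation}\label{eq:comp}
  -\Delta f=|\nabla Q|^2f.
\end{equation}
If $Q'\equiv0$ then $Q$ is constant and there is nothing to prove, so we assume $Q'\not\equiv0$.

Suppose first that the image lies in a meridian, that is, $Q'=g\theta$ with $\theta$ a constant unit vector and $g\ge0$. By \eqref{eq:comp} and the strong maximum principle, $g>0$. An integration by parts then gives $B(\xi)=\int g^2|\nabla(\xi/g)|^2\ge0$ for all $\xi\in C_c^\infty$.

Conversely, suppose that $Q$ is variationally stable. Set $\rho=|Q'|$ and, where $\rho>0$, $\vartheta=Q'/\rho$. Consider the $k\times k$ matrix
\[
  \Xi=\rho\,(I-\vartheta\vartheta^T),
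\]
extended by $0$ where $\rho=0$. It is a Lipschitz function of $Q'$ vanishing at $Q'=0$. Thus its columns $\xi_1,\dots,\xi_k$, viewed in $\R^k\times\{0\}$, belong to $\dot H^1_0$. They are orthogonal to $Q'$ and to $e$, hence tangent. On $\{\rho=0\}$ both $\nabla\Xi$ and $\nabla Q'$ vanish a.e., while on $\{\rho>0\}$
\[
  |\Xi|^2=(k-1)\rho^2,
  \qquad
  |\nabla\Xi|^2=(k-1)|\nabla\rho|^2+2\rho^2|\nabla\vartheta|^2.
\]
Testing the equation \eqref{eq:comp} for $Q'$ against $Q'$ gives
\[
  \int|\nabla Q|^2\rho^2=\int|\nabla Q'|^2
  =\int_{\rho>0}\bigl(|\nabla\rho|^2+\rho^2|\nabla\vartheta|^2\bigr).
\]
Therefore
\begin{equation}\label{eq:avg}
  \sum_{a=1}^kB(\xi_a)=-(k-3)\int_{\rho>0}\rho^2|\nabla\vartheta|^2\le0.
\end{equation}
Since $B\ge0$ on tangent fields, each $B(\xi_a)$ vanishes. By Cauchy--Schwarz, the associated bilinear form satisfies
\begin{equation}\label{eq:null}
  B(\xi_a,\zeta)=0\qquad\text{for all tangent }\zeta\in\dot H^1_0.
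\end{equation}

Consider the open set $\mathcal U=\{0<\rho<1\}$. If it were empty, then $\rho\equiv1$ by connectedness, which is impossible for $\rho\in\dot H^1_0$. On $\mathcal U$ the fields $\xi_a$ are smooth, and by \eqref{eq:null} the vector $\Delta\xi_a+|\nabla Q|^2\xi_a$ is parallel to $Q$. But this vector is orthogonal to $e$, whereas $Q\cdot e\ne0$ on $\mathcal U$. Hence $\Delta\Xi+|\nabla Q|^2\Xi=0$ on $\mathcal U$. Using $\Xi\vartheta=0$, $\vartheta\cdot\partial_i\vartheta=0$ and $\vartheta\cdot\Delta\vartheta=-|\nabla\vartheta|^2$, we obtain
\[
  0=\vartheta^T(\Delta\Xi)\vartheta=2\rho|\nabla\vartheta|^2\qquad\text{on }\mathcal U.
\]
Thus $\vartheta$ equals a constant $\theta$ on some ball. The components of $Q'$ orthogonal to $\theta$ solve \eqref{eq:comp} and vanish on this ball. By unique continuation they vanish on $\mathcal O$, so that $Q'=g\theta$ with $g$ scalar.

Finally, take a unit vector $c\in\R^k$ orthogonal to $\theta$. Then $\Xi c=|g|c$, and $\phi c$ is tangent for every scalar test function $\phi$. By \eqref{eq:null}, $|g|$ is a weak solution of \eqref{eq:comp}. It is therefore superharmonic, and hence strictly positive. So $g$ has constant sign, and the image of $Q$ lies in a meridian. \qed

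\section{The global equivariant solution}\label{sec:equi}

We shall use the standard local theory for \eqref{eq:WM}, which rests on energy estimates for the time derivatives, elliptic regularity and Moser estimates; see e.g.\ \cite{KSS2}, \cite{ST}. Admissible data at a time $t_0$ determine a unique smooth solution on a maximal open interval around $t_0$. Its data at each time are admissible, the speed of propagation is $1$, and the following properties hold.
\begin{enumerate}
\item[(L1)] The solution can be continued as long as $\partial u$ remains bounded.
\item[(L2)] Suppose that the differences between a sequence of admissible data and $u[t_0]$ tend to $0$ in every $H^m$. Then, on any compact interval where $u$ is defined, the corresponding solutions eventually exist, and their differences from $u$ tend to $0$ in every $H^m$ together with all time derivatives.
\end{enumerate}

\begin{lemma}\label{lem:unif}
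Let $U$ be an equivariant solution of degree $n$. For $t\ge0$, $r\ge1$ and $|\alpha|\ge1$,
\begin{equation}\label{eq:unif}
  |\psi-n\pi|\le Cr^{-\frac12},
  \qquad
  |\partial_{t,r}^\alpha\psi|\le C_\alpha r^{-1}.
\end{equation}
Moreover $\|\partial^\alpha(U-Q_n)(t)\|_{L^\infty}\to0$ as $t\to+\infty$, for every $|\alpha|\ge0$.
\end{lemma}

\begin{proof}
The first bound follows from Cauchy--Schwarz and the conservation of energy.

Suppose $g_{tt}-g_{rr}=f$ for $r>1$, with $g(t,1)=0$. The derivative of $g_t\pm g_r$ along the lines $r\pm t=\mathrm{const}$ equals $f$, and $|g_t+g_r|=|g_t-g_r|$ at $r=1$. Every backward characteristic reaches $t=0$ after at most one reflection. Hence
\begin{equation}\label{eq:char}
  \sup_{t\ge0,\,r\ge1}|\partial_{t,r}g|
  \lesssim\sup_{r\ge1}|\partial_{t,r}g(0,r)|+\sup_\gamma\int_\gamma|f|\,|dr|,
\end{equation}
where $\gamma$ runs over the null segments in $\{t\ge0,\ r\ge1\}$.

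We apply this to $y=r\psi$, for which $f=-\frac{\mu}{2r}\sin2\psi$. The energy flux through a null segment is
\[
  \frac12\int_\gamma\bigl(r^2(\psi_t\pm\psi_r)^2+\mu\sin^2\psi\bigr)|dr|,
\]
and it is bounded by the total energy. Thus
\[
  \int_\gamma|f|\,|dr|\le\mu\Bigl(\int_\gamma\sin^2\psi\,|dr|\Bigr)^{\frac12}
  \Bigl(\int_1^\infty r^{-2}dr\Bigr)^{\frac12}\le C.
\]
The derivatives of $y$ of positive order are bounded at $t=0$, by the assumptions on the data and the equation. So $y_t$ and $y_r$ are bounded, which gives \eqref{eq:unif} for $|\alpha|=1$.

Assume now \eqref{eq:unif} for $1\le|\alpha|\le m$. Then $|\partial^\alpha f|\lesssim r^{-2}$ for these $\alpha$. Applying \eqref{eq:char} to $\partial_t^my$, we see that $\partial_t^{m+1}y$ and $\partial_t^m\partial_ry$ are bounded. The other derivatives of order $m+1$ are bounded because $y_{rr}=y_{tt}-f$. This proves \eqref{eq:unif} by induction. In particular the bounds hold for $q_n$. Also $\partial U$ is bounded, so that $U[t]$ is admissible for all $t\ge0$ by (L1).

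If $\varphi$ is as in Theorem \ref{the:KLLS}, then $\varphi Y$ is a free Dirichlet wave of finite energy. By Lemma \ref{lem:LE} and Theorem \ref{the:KLLS}, $\psi(t)\to q_n$ in $L^2(1,R)$ for every $R$. By \eqref{eq:unif} and the Arzel\`a--Ascoli theorem, the translates $\psi(t+\cdot,\cdot)$ converge to $q_n$ in $C^\infty$ on compact subsets of $\R\times[1,\infty)$. For large $r$, all derivatives of $\psi-q_n$ are uniformly small by \eqref{eq:unif}. The last claim follows, since $Y(x/|x|)$ has bounded derivatives on $\Omega$.
\end{proof}

In degree zero we also have integrated decay.

\begin{lemma}\label{lem:dec}
Let $U$ be an equivariant solution of degree $0$, and let $V=\psi Y$. Then $D[V]\in L^\infty(\R^+)$, $M[V]\in L^2(\R^+)$, and $\square V\in L^1(\R^+;X)$.
\end{lemma}

\begin{proof}
The fields $Z$ act on $V$ as constant matrices, so all these quantities are bounded on finite time intervals. By \eqref{eq:psi},
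\[
  \square V=\mu r^{-2}\bigl(\psi-\tfrac12\sin2\psi\bigr)Y,
  \qquad\text{hence}\qquad
  |\square V|_*+|\partial_t\square V|_*\lesssim r^{-2}\psi^2(|\psi|+|\psi_t|).
\]
Let $m(t)=\|r^{-3/4}\partial V\|_{L^2}+\|r^{-7/4}V\|_{L^2}$. Since $\psi(t,1)=0$, Cauchy--Schwarz gives $|\psi|\lesssim r^{1/4}m(t)$. Therefore
\begin{equation}\label{eq:cub}
  \|\square V\|_X+\|\partial_t\square V\|_X\lesssim\|\psi(t)\|_{L^\infty}\,m(t)^2.
\end{equation}
By Hardy's inequality and the conservation of energy, $\|\partial V(t)\|_{L^2}\le C_0$ for all $t$. Lemma \ref{lem:LE} then shows that $s(T')=\|m\|_{L^2(T,T')}$ satisfies
\[
  s(T')\le CC_0+C\sup_{t\ge T}\|\psi(t)\|_{L^\infty}\;s(T')^2.
\]
The supremum tends to $0$ as $T\to\infty$ by the proof of Lemma \ref{lem:unif}. For $T$ large, a continuity argument gives $s(\infty)\le2CC_0$. So the right hand side of \eqref{eq:cub} is integrable, and Lemma \ref{lem:LE2} concludes the proof.
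\end{proof}

\section{Global quasi--equivariant solutions}\label{sec:zero}

Here we prove Theorem \ref{the:main}(i). Let $\epsilon_1=\|u[0]-U[0]\|_{\mathcal X}\le1$ and $w=u-U$. By finite speed of propagation, $w$ has bounded support at each time. By (L1) and \eqref{eq:sob}, the solution exists as long as $D[w]$ remains bounded.

\subsection{Finite times}
Fix $T>0$. On $[0,T]$ the quantities $|U|_*$ and $D[U]$ are bounded. The nonlinearity $N(u)$ is a polynomial in $(u,\partial u)$, quadratic in $\partial u$. We expand it and estimate one derivative factor of highest order in $X$, and the other factors by \eqref{eq:sob}. As long as $D[w]\le1$, this gives
\[
  \|N(u)-N(U)\|_X+\|\partial_t(N(u)-N(U))\|_X\le C_TD[w].
\]
Computing $w_{tt}(0)$ from the equation, we get in the same way $D[w](0)\lesssim\epsilon_1$. By Lemma \ref{lem:LE2} and Gronwall's inequality, if $\epsilon_1$ is small depending on $T$, then $u$ exists on $[0,T]$ and
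\begin{equation}\label{eq:fin}
  \sup_{[0,T]}D[w]\le C_T'\epsilon_1.
\end{equation}

\subsection{Large times}
Near $e$ we use the normal coordinates $u=\bigl(\frac{\sin|v|}{|v|}v,\cos|v|\bigr)$, $v\in\R^k$, in which $U$ corresponds to $V=\psi Y$. The equation becomes
\[
  \square v=F(v):=\Gamma(v)(\partial v,\partial v),
  \qquad v|_{\partial\Omega}=0,
\]
where $\Gamma(v)$ is a symmetric bilinear map, analytic in $v$ near $0$, with $\Gamma(0)=0$. Fix $c_0>0$ so small that the power series of $\Gamma$, of the coordinate map and of its inverse converge in the algebra $H^2(\Sp^2)$ on a neighbourhood of the region $|v|_*\le c_0$. Put $z=v-V$ and $D_0=\sup_{t\ge0}D[V]$.

Suppose $|v|_*,|V|_*\le c_0$. If either of $D[z]$, $D[w]$ is at most $1$, then by the chain rule and \eqref{eq:sob} they are comparable, with constants depending only on $D_0$. Set
\[
  p_j=|\partial^jv|_*+|\partial^jV|_*,\qquad j=0,1,2.
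\]
Since $\partial_tF(v)=(\Gamma'(v)v_t)(\partial v,\partial v)+2\Gamma(v)(\partial v,\partial v_t)$, we have
\begin{align*}
  |F(v)-F(V)|_*&\lesssim|z|_*p_1^2+p_0p_1|\partial z|_*,\\
  |\partial_t(F(v)-F(V))|_*&\lesssim|z|_*(p_1^3+p_1p_2)+(p_1^2+p_0p_2)|\partial z|_*+p_0p_1|\partial^2z|_*.
\end{align*}
In each product we use \eqref{eq:sob} to bound one factor of order at most one by $r^{-1/2}D$, and one factor of order one by $r^{-1/4}M$. The resulting weight $r^{-3/4}$ allows us to bound a third factor, of order one or two, by $M$ in the $X$ norm. The fourth factor in $|z|_*p_1^3$ is bounded by $D$. Thus, when $D[z]\le1$,
\begin{equation}\label{eq:tri}
  \|F(v)-F(V)\|_X+\|\partial_t(F(v)-F(V))\|_X
  \le C(D_0)\bigl(D[z]\,\overline M^{\,2}+\overline M\,M[z]\bigr),
\end{equation}
where $\overline M=M[V]+M[z]$.

By Lemmas \ref{lem:unif} and \ref{lem:dec}, for $T$ large we have $|V|_*\le c_0/2$ on $[T,\infty)$, and $\tau=\|M[V]\|_{L^2(T,\infty)}$ is as small as we wish. Let
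\[
  S(T')=\|D[z]\|_{L^\infty(T,T')}+\|M[z]\|_{L^2(T,T')}.
\]
As long as $S$ is below a small constant, \eqref{eq:sob} gives $|v|_*\le c_0$. Then Lemma \ref{lem:LE2} and \eqref{eq:tri} yield
\[
  S\le C_1D[z](T)+C_1(\tau+S)S,
\]
with $C_1$ depending only on $D_0$. We fix $T$ so that $C_1\tau\le\frac14$. By \eqref{eq:fin}, $D[z](T)\lesssim\epsilon_1$. If $\epsilon_1$ is small enough, a continuity argument shows that the solution is global and $S(\infty)\le2C_1D[z](T)$. Together with \eqref{eq:fin} and \eqref{eq:sob}, this proves \eqref{eq:stab}.

By \eqref{eq:tri} and Lemma \ref{lem:dec} we have $\square v\in L^1([T,\infty);L^2)$. So there is a free Dirichlet wave $v_+$ with $\|\partial(v-v_+)\|_{L^2}\to0$. Also $\|r^{-7/4}v\|_{L^2}\to0$, as in Lemma \ref{lem:LE}. Since $\nabla v$ is bounded and $|v|\lesssim r^{-1/2}$, it follows that $\|v\|_{L^\infty}\to0$. Finally $\partial u=(\partial v,0)+O(|v||\partial v|)$, and we can take $u_+=(v_+,0)$. \qed

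\section{Instability of the solitons}\label{sec:inst}

\subsection{Proof of Theorem \ref{the:gen}}
We perturb $U$ at a late time $T$, when it is close to $Q$, and solve both forward and backward. The shape of the obstacle plays no role in the argument. All constants are independent of $T$.

\smallskip
\emph{Step 1: the linearized operator.}
Let $P$ be the pointwise projection onto $Q^\perp$, and let $\mathcal T$ be the space of tangent fields in $L^2(\Omega)$. The form $B$, with domain $\mathcal T\cap H^1_0$, defines a selfadjoint operator on $\mathcal T$,
\[
  L\xi=-P\Delta\xi-|\nabla Q|^2\xi.
\]
The potential $|\nabla Q|^2$ is bounded and vanishes at infinity, so it is a relatively form compact perturbation of the nonnegative form $\|\nabla\xi\|_{L^2}^2$. Hence the negative spectrum of $L$ is discrete, and by assumption it is not empty. Let $-\lambda^2$, $\lambda>0$, be the lowest eigenvalue, and $\Pi$ the finite rank orthogonal projection onto its eigenspace. Choose $\sigma\in(0,\lambda)$ such that $L\ge-\sigma^2$ on $\ker\Pi$.

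For a solution of $\zeta_{tt}+L\zeta=f$, set $\zeta^\perp=\zeta-\Pi\zeta$ and
\[
  a_\pm[\zeta]=\Pi(\zeta_t\pm\lambda\zeta),
  \qquad
  \mathsf e[\zeta]^2=\|\zeta^\perp_t\|_{L^2}^2+B(\zeta^\perp)+2\sigma^2\|\zeta^\perp\|_{L^2}^2.
\]
Then $\|a_+\|+\|a_-\|+\mathsf e\simeq\|\zeta\|_{H^1}+\|\zeta_t\|_{L^2}$, where unlabelled norms are those of $L^2$. Moreover
\[
  \mathsf e^2\ge\|\zeta_t^\perp\|^2+\sigma^2\|\zeta^\perp\|^2\ge2\sigma|\langle\zeta^\perp,\zeta^\perp_t\rangle|.
\]
Consequently
\begin{equation}\label{eq:modes}
  a_\pm'=\pm\lambda a_\pm+\Pi f,
  \qquad
  (\mathsf e^2)'=2\langle f,\zeta_t^\perp\rangle+4\sigma^2\langle\zeta^\perp,\zeta_t^\perp\rangle
  \le2\sigma\mathsf e^2+2\|f\|\,\mathsf e.
\end{equation}

\smallskip
\emph{Step 2: the equation for the difference.}
Let $u$ be a smooth solution for $t\ge T$ such that $w=u-U$ has bounded support at each time. Put $h=U-Q$ and
\[
  \|f\|_m=\sum_{|\alpha|\le m}\|\partial^\alpha f(t)\|_{L^2},
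\]
where time derivatives are included. By Sobolev embedding, $\|fg\|_m\lesssim\|f\|_m\|g\|_m$ for $m=2,3$, and $\|\partial w\|_{L^\infty}\lesssim\|w\|_3$. We work on a time interval where
\begin{equation}\label{eq:small}
  \eta(T)\le\epsilon_0,\qquad\|w\|_3\le\epsilon_0,
\end{equation}
with $\epsilon_0\le1$ to be chosen. Expanding $N$, we get
\[
  \square w=|\nabla Q|^2w+2(\nabla Q\cdot\nabla w)Q+G,
\]
where $G$ is a polynomial in $(w,\partial w)$ with no constant term. Each linear term of $G$ contains a factor $h$ or $\partial h$. Therefore $\|G\|_2\lesssim\epsilon_0\|w\|_3$.

Decompose $w=\xi+\nu Q$ with $\xi=Pw$. The constraint $|U+w|=1$ gives $\nu=-h\cdot w-\frac12|w|^2$, so that $\|\nu\|_3\lesssim\epsilon_0\|w\|_3$. We apply $P$ to the equation. Since $P\Delta Q=0$, we obtain
\begin{equation}\label{eq:xi}
  \xi_{tt}+L\xi=F:=PG+2\nabla\nu\cdot\nabla Q,
  \qquad\xi|_{\partial\Omega}=0,
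  \qquad\|F\|_2\lesssim\epsilon_0\|w\|_3.
\end{equation}
Now define $A,E\ge0$ by
\[
  A^2=\sum_{j=0}^2\|a_+[\partial_t^j\xi]\|^2,
  \qquad
  E^2=\sum_{j=0}^2\bigl(\|a_-[\partial_t^j\xi]\|^2+\mathsf e[\partial_t^j\xi]^2\bigr).
\]
We claim that, for $\epsilon_0$ small,
\begin{equation}\label{eq:equiv}
  A+E\simeq\|w\|_3.
\end{equation}
Indeed, $A+E$ is equivalent to $\sum_{j\le2}(\|\partial_t^j\xi\|_{H^1}+\|\partial_t^{j+1}\xi\|_{L^2})$, which is bounded by $C\|w\|_3$. Conversely, $\xi\cdot Q=0$ implies $Q\cdot\Delta\xi=-2\nabla Q\cdot\nabla\xi$, and so
\[
  \Delta\xi=\xi_{tt}-|\nabla Q|^2\xi-2(\nabla Q\cdot\nabla\xi)Q-F.
\]
Elliptic regularity bounds first $\|\xi\|_{H^2}$ and $\|\xi_t\|_{H^2}$, and then $\|\xi\|_{H^3}$, by $C(A+E+\|F\|_2)$. Adding the bound for $\nu$, we get $\|w\|_3\lesssim A+E+\epsilon_0\|w\|_3$, which proves \eqref{eq:equiv}.

The operator $L$ commutes with $\partial_t$, so we can apply \eqref{eq:modes} to $\partial_t^j\xi$ for $j\le2$. By \eqref{eq:xi} and \eqref{eq:equiv},
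\begin{equation}\label{eq:AE}
  (A^2)'\ge2\lambda A^2-C\epsilon_0(A^2+E^2),
  \qquad
  (E^2)'\le2\sigma E^2+C\epsilon_0(A^2+E^2).
\end{equation}
Furthermore, $\Pi\partial_t^{j+1}\xi-\lambda\Pi\partial_t^j\xi=a_-[\partial_t^j\xi]$ for $j\le2$. Thus $\Pi\partial_t^j\xi=\lambda^{j-1}\Pi\xi_t+O(E)$ for $0\le j\le3$, and
\begin{equation}\label{eq:kin}
  A\le C_2(\|\Pi\xi_t\|+E).
\end{equation}

\smallskip
\emph{Step 3: choice of the perturbation.}
Fix a tangent field $\chi\in C_c^\infty(\Omega)$ with $\Pi\chi\ne0$. For $0<\epsilon\le1$, let $u^\epsilon$ be the solution with data at time $T$
\[
  u^\epsilon(T)=U(T),
  \qquad
  u^\epsilon_t(T)=U_t(T)+\epsilon\bigl(\chi-(\chi\cdot U(T))U(T)\bigr).
\]
These data are admissible, since they agree with $U[T]$ near $\partial\Omega$. Computing $w_{tt}(T)$ and $w_{ttt}(T)$ from the equation, we find $\|w(T)\|_3\le C\epsilon$. On the other hand $\xi(T)=0$ and $\|\xi_t(T)-\epsilon\chi\|\le C\epsilon\eta(T)$. So $A(T)\ge\frac\epsilon2\|\Pi\chi\|$ if $\epsilon_0$ is small. Hence $E(T)^2\le KA(T)^2$, with $K\ge1$ independent of $\epsilon$, $\epsilon_0$ and $T$.

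By \eqref{eq:AE}, as long as $A>0$ and \eqref{eq:small} holds, the ratio $\kappa=E^2/A^2$ satisfies
\[
  \kappa'\le-2(\lambda-\sigma)\kappa+C\epsilon_0(1+\kappa)^2.
\]
We now fix $\epsilon_0$ so small that the previous requirements are met and
\[
  C\epsilon_0(1+K)\le\lambda,
  \qquad
  \frac{C\epsilon_0(1+K)^2}{2(\lambda-\sigma)}\le\min\Bigl\{\frac12,\frac1{8C_2^2}\Bigr\}.
\]
Then we fix $T$ with $\eta(T)\le\epsilon_0$. As long as $\|w\|_3\le\epsilon_0$, the inequality $\kappa\le K$ is preserved, and
\begin{equation}\label{eq:cone}
  (A^2)'\ge\lambda A^2,
  \qquad
  \kappa(t)\le Ke^{-2(\lambda-\sigma)(t-T)}+\frac1{8C_2^2}.
\end{equation}

\smallskip
\emph{Step 4: conclusion.}
For small $\epsilon$ we have $\|w(T)\|_3<\epsilon_0$. By (L1), the solution persists while $\|w\|_3\le\epsilon_0$. Since $A$ grows exponentially, \eqref{eq:equiv} shows that there is a first time $t_\epsilon>T$ at which $\|w\|_3=\epsilon_0$. By (L2), $t_\epsilon\to\infty$ as $\epsilon\to0$. For small $\epsilon$, \eqref{eq:cone} then gives $E\le A/(2C_2)$ at $t=t_\epsilon$. By \eqref{eq:kin} and \eqref{eq:equiv},
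\[
  \|\Pi\xi_t(t_\epsilon)\|\ge c\,\epsilon_0,
  \qquad
  \|\xi_t(t_\epsilon)\|\le\epsilon_0,
\]
with $c>0$ independent of $\epsilon$. As $\Pi$ has finite rank, there is $R$ such that the operator $\Pi\mathbf 1_{\{r\ge R\}}$ has norm at most $c/2$. It follows that
\[
  \|w_t(t_\epsilon)\|_{L^2(\Omega_R)}\ge\|\xi_t(t_\epsilon)\|_{L^2(\Omega_R)}\ge\frac c2\epsilon_0.
\]
By \eqref{eq:eta} we have $U_t\to0$ uniformly. Thus $\|u^\epsilon_t(t_\epsilon)\|_{L^2(\Omega_R)}\ge\delta:=c\,\epsilon_0/4$ for small $\epsilon$.

It remains to go back to $t=0$. Since $T$ is fixed, (L2) shows that $u^\epsilon$ extends to $[0,T]$ for small $\epsilon$, and that $u^\epsilon[0]-U[0]\to0$ in $C^\infty$. The data $u^\epsilon[0]$ are admissible. By finite speed of propagation, they agree with $U[0]$ outside a bounded set independent of $\epsilon$. Letting $\epsilon\to0$ along a sequence, we obtain \eqref{eq:instab}. \qed

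\subsection{Proof of Theorem \ref{the:main}(ii)}
Let $n\ge1$. By Lemma \ref{lem:unif}, the derivatives of $Q_n$ are bounded and $\nabla Q_n\to0$ at infinity. Since the energy is finite, $\nabla Q_n\in L^2\cap L^\infty\subset L^3$. The component $Q_n'=\sin q_n\,Y$ vanishes on $\partial\Omega$ and at infinity, so it belongs to $\dot H^1_0(\Omega)$.

The profile $q_n$ takes the value $\pi/2$ at some radius. On that sphere $Q_n=(Y,0)$ is a nonconstant map into the equator, which a meridian meets only once. Hence the image of $Q_n$ is not contained in a meridian. As $k=2\ell+1\ge3$, Theorem \ref{the:harm} shows that $Q_n$ is not variationally stable. Condition \eqref{eq:eta} holds by Lemma \ref{lem:unif}, and Theorem \ref{the:gen} applies. \qed

\begin{thebibliography}{99}

\bibitem{BSSS}
B.~S. Balakrishna, V.~Sanyuk, J.~Schechter and A.~Subbaraman.
Cutoff quantization and the Skyrmion.
\emph{Phys. Rev. D}, 45:344--351, 1992.

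\bibitem{BCM}
P.~Bizo\'n, T.~Chmaj and M.~Maliborski.
Equivariant wave maps exterior to a ball.
\emph{Nonlinearity}, 25:1299--1309, 2012.

\bibitem{DK}
Ju.~L. Daleckii and M.~G. Krein.
\emph{Stability of solutions of differential equations in Banach space}.
American Mathematical Society, Providence, 1974.

\bibitem{DA}
P.~D'Ancona.
On the supercritical defocusing NLW outside a ball.
arXiv preprint, 2019.

\bibitem{DM}
R.~Donninger and F.~Moscatelli.
Blowup stability of wave maps without symmetry.
arXiv:2601.19516, 2026.

\bibitem{KSS1}
M.~Keel, H.~F. Smith and C.~D. Sogge.
Almost global existence for some semilinear wave equations.
\emph{J. Anal. Math.}, 87:265--279, 2002.

\bibitem{KSS2}
M.~Keel, H.~F. Smith and C.~D. Sogge.
Global existence for a quasilinear wave equation outside of star-shaped domains.
\emph{J. Funct. Anal.}, 189:155--226, 2002.

\bibitem{KLLS}
C.~Kenig, A.~Lawrie, B.~Liu and W.~Schlag.
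Stable soliton resolution for exterior wave maps in all equivariance classes.
\emph{Adv. Math.}, 285:235--300, 2015.

\bibitem{KLS}
C.~Kenig, A.~Lawrie and W.~Schlag.
Relaxation of wave maps exterior to a ball to harmonic maps for all data.
\emph{Geom. Funct. Anal.}, 24:610--647, 2014.

\bibitem{LS}
A.~Lawrie and W.~Schlag.
Scattering for wave maps exterior to a ball.
\emph{Adv. Math.}, 232:57--97, 2013.

\bibitem{Le}
P.-F. Leung.
On the stability of harmonic maps.
In \emph{Harmonic maps}, Lecture Notes in Math. 949, pages 122--129. Springer, 1982.

\bibitem{MS}
J.~Metcalfe and C.~D. Sogge.
Long-time existence of quasilinear wave equations exterior to star-shaped obstacles via energy methods.
\emph{SIAM J. Math. Anal.}, 38:188--209, 2006.

\bibitem{SU}
R.~Schoen and K.~Uhlenbeck.
Regularity of minimizing harmonic maps into the sphere.
\emph{Invent. Math.}, 78:89--100, 1984.

\bibitem{Sh}
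J.~Shatah.
Weak solutions and development of singularities of the $SU(2)$ $\sigma$-model.
\emph{Comm. Pure Appl. Math.}, 41:459--469, 1988.

\bibitem{ST}
Y.~Shibata and Y.~Tsutsumi.
On a global existence theorem of small amplitude solutions for nonlinear wave equations in an exterior domain.
\emph{Math. Z.}, 191:165--199, 1986.

\end{thebibliography}

\end{document}
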